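\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title{\bf Spreading Speed and Traveling Waves for A Competition Model in A Periodic Habitat: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.} This paper gives a short proof of the theorem of Yu and Zhao that, for a monostable Lotka-Volterra reaction-advection-diffusion competition model in a periodic habitat, the rightward spreading speed exists and equals the minimal speed of spatially periodic traveling waves. We first solve the system to the left of a line $x=ct$, with small data on that line. Then we show that either these solutions force every invasion to be faster than $c$, or their translates converge to a wave with speed $c$. The argument rests on maximum principles and standard parabolic estimates, and it covers all real speeds at once. It also shows that one of the five original hypotheses can be dropped.

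\section{Introduction}

The study of invasions in periodic media goes back to G\"artner and Freidlin \cite{GF} and Shigesada, Kawasaki and Teramoto \cite{SKT}. For scalar equations, Berestycki and Hamel \cite{BH} constructed pulsating fronts by elliptic regularization. A general theory for order-preserving systems grew out of Weinberger's recursion \cite{W82}. It was carried to periodic habitats by Weinberger \cite{W02} and Liang and Zhao \cite{LZ}, and to semiflows with weak compactness and intermediate equilibria by Fang and Zhao \cite{FZ}.

Intermediate equilibria arise naturally in competition, since the empty state lies between the two single-species states in the competitive order. For constant coefficients, we refer to Lewis, Li and Weinberger \cite{LLW}. Yu and Zhao \cite{YZ} considered the $L$-periodic model
\begin{equation}\label{LV}
\begin{aligned}
\partial_t u_1&=L_1u_1+u_1(b_1(x)-a_{11}(x)u_1-a_{12}(x)u_2),\\
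\partial_t u_2&=L_2u_2+u_2(b_2(x)-a_{21}(x)u_1-a_{22}(x)u_2),\quad t>0,\ x\in\R,
\end{aligned}
\end{equation}
where $L_iu=d_i(x)u_{xx}-g_i(x)u_x$. Their main result \cite[Theorems 3.1 and 3.2]{YZ} states that, under five hypotheses (H1)--(H5), the first species replaces the second at a single speed, which is also the minimal wave speed. Their proof conjugates the solution semiflow to one on a lattice, extends it to a space of function-valued profiles, and adapts the theories of \cite{LZ,FZ}. This produces a slowest and a fastest speed, which are then identified by means of an upper solution and (H5). The extensions to time-space periodic media by Fang, Yu and Zhao \cite{FYZ} and to higher dimensions by Du, Li and Shen \cite{DLS} also go through abstract semiflow theory. Speed selection for \eqref{LV} was studied by Wang, Wang and Ou \cite{WWO}.

Our purpose is to prove the theorem of Yu and Zhao directly, and under (H1)--(H4) alone. For each $c\in\R$ we take the smallest solution in the half-plane $\{x<ct\}$ that lies above a lower solution of size $\delta$. Being the smallest, it automatically has the periodicity and monotonicity of a wave. If its transition layer stays near the boundary as $\delta\to0$, then every invasion is strictly faster than $c$. Otherwise the layer recedes from the boundary and converges to a wave. Only one speed is ever defined, and the critical wave needs no separate limit. No recursion, regularization or existence theorem for traveling waves is used.

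Several ingredients have earlier sources. The closest is the half-line problem with a small boundary value used by Du, Li and Zhou \cite{DLZ}, and the resulting dichotomy between semi-waves and traveling waves of Du and Ni \cite{DN}, both for homogeneous nonlocal equations. That a smallest object is ordered with its own translates is familiar from the work of Caffarelli and de la Llave \cite{CL}. Iterating a gain made in finite time is an idea of Weinberger \cite{W82}, and excluding the empty state by adding two scalar speeds is the argument of \cite[Theorem 3.1]{YZ}. What we add is the parabolic half-plane construction, Lemma \ref{key}, which ties it directly to the Cauchy problem, and the observation that the exclusion argument works on a half-plane, which makes (H5) unnecessary.

The paper is arranged as follows. Section 2 contains the hypotheses and the facts we need about periodic initial values. In section 3 we define the spreading speed and prove the two theorems. In the Appendix, which the proofs do not use, we check that our speed equals both speeds defined in \cite{YZ}.

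\section{Periodic initial values}

In this section we fix the setting and show that a small periodic amount of the first species takes over the habitat.

All coefficients in \eqref{LV} are $L$-periodic and belong to $C^\nu(\R)$ for some $\nu\in(0,1)$, and $d_i>0$, $a_{ij}>0$. Let $\lambda(d,g,h)$ denote the principal $L$-periodic eigenvalue of $d\,\partial_x^2-g\,\partial_x+h$. If $\lambda(d_i,g_i,b_i)>0$, the logistic equation
\begin{equation}\label{log}
u_t=L_iu+u(b_i(x)-a_{ii}(x)u)
\end{equation}
has a positive periodic steady state $u_i^*$, lying between a small multiple of the principal eigenfunction and a large constant. It is unique: the ratio $\rho$ of another one to $u_i^*$ satisfies
$$d_i\rho''+\big(2d_i(u_i^*)'/u_i^*-g_i\big)\rho'+a_{ii}u_i^*\rho(1-\rho)=0,$$
so that $\max\rho\le1\le\min\rho$. As in \cite{YZ}, we assume throughout:
\begin{enumerate}
\item[(H1)] $\lambda(d_i,g_i,b_i)>0$ for $i=1,2$.
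\item[(H2)] $\lambda(d_1,g_1,b_1-a_{12}u_2^*)>0$.
\item[(H3)] System \eqref{LV} has no $L$-periodic steady state with both components positive.
\end{enumerate}

In the variables $v_1=u_1$, $v_2=u_2^*-u_2$, the model reads
\begin{equation}\label{S}
\begin{aligned}
\partial_tv_1&=L_1v_1+v_1(b_1-a_{12}u_2^*-a_{11}v_1+a_{12}v_2),\\
\partial_tv_2&=L_2v_2+a_{21}v_1(u_2^*-v_2)+v_2(b_2-2a_{22}u_2^*+a_{22}v_2).
\end{aligned}
\end{equation}
Put $\beta=(u_1^*,u_2^*)$ and $E=(0,u_2^*)$, and let $\mathcal C_\beta$ be the set of continuous $\phi:\R\to\R^2$ with $0\le\phi\le\beta$. Inequalities are componentwise, $\ll$ means strict inequality in both components, and $|\cdot|$ is the maximum norm. A \emph{solution} always means a classical solution of \eqref{S} with $0\le v\le\beta$, continuous up to any boundary on which data are given. In this range \eqref{S} is cooperative. The letter $k$ always denotes an element of $L\Z$. If $v$ is a solution, so is $v(t+\tau,x+k)$ for $\tau\in\R$.

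We use the following textbook facts (see, e.g., \cite{LSU,Lieb,Pao}). The substitution $\xi=x-ct$ turns the domains below into half-strips.
\begin{enumerate}
\item[(P1)] Each $\phi\in\mathcal C_\beta$ generates a unique solution $Q_t\phi$, $t\ge0$. If $\phi_n\to\phi$ locally uniformly, then $Q_t\phi_n(x)\to Q_t\phi(x)$ uniformly on compact subsets of $[0,\infty)\times\R$. For periodic $p\in\mathcal C_\beta\cap C^2$, there is a unique solution on $D_s=\{t\ge s,\ x\le ct\}$ that equals $p(x)$ on the parabolic boundary. The comparison principle holds for both problems.
\item[(P2)] By interior estimates, every sequence of solutions on an open set has a subsequence converging locally uniformly to a solution. By boundary estimates, the Dirichlet solutions in (P1) are uniformly H\"older continuous on $D_{s+1}$, with bounds independent of $s$ and of $p$ in a bounded subset of $C^2$.
\end{enumerate}

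Let $\psi>0$ be a periodic eigenfunction for the eigenvalue $\lambda$ in (H2), scaled so that $a_{11}\psi\le\lambda$ and $\psi<u_1^*/2$. Set
$$p_\delta=(\delta\psi,0),\qquad 0<\delta\le1.$$
At $v=p_\delta$, the right-hand sides of \eqref{S} are $\delta\psi(\lambda-a_{11}\delta\psi)\ge0$ and $a_{21}u_2^*\delta\psi\ge0$. Thus $p_\delta$ is a lower solution.

\begin{lemma}\label{steady}
The periodic steady states of \eqref{S} in $\mathcal C_\beta$ are $0$, $E$ and $\beta$. Moreover, $Q_tp_\delta\to\beta$ uniformly as $t\to\infty$.
\end{lemma}
\begin{proof}
By the strong maximum principle, each component of a nonnegative steady state of \eqref{LV} is positive or identically zero. So (H3) and the uniqueness of $u_i^*$ give the list. The periodic function $Q_tp_\delta$ is nondecreasing in $t$. By (P2) it converges uniformly to a periodic steady state above $p_\delta$, which can only be $\beta$.
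\end{proof}

\begin{lemma}\label{local}
Given $\delta\in(0,1]$ and $\varepsilon>0$, there is $t_1>0$ with the following property. For each $t_2\ge t_1$ there is $R>0$ such that, if $\phi\in\mathcal C_\beta$ and $\phi\ge p_\delta$ on some interval $(-\infty,y]$, then
$$|Q_t\phi(x)-\beta(x)|\le\varepsilon,\qquad t_1\le t\le t_2,\ x\le y-R.$$
\end{lemma}
\begin{proof}
Choose $t_1$ with $|Q_tp_\delta-\beta|\le\varepsilon/2$ for $t\ge t_1$. Let $\chi_R(x)=\min\{1,(R-x)^+\}$. By (P1), $|Q_t(\chi_Rp_\delta)-\beta|\le\varepsilon$ on $[t_1,t_2]\times[0,L]$ for some large $R$. If $x\le y-R$ and $k\le x<k+L$, then $\phi(\cdot+k)\ge\chi_Rp_\delta$. Hence $\beta(x)\ge Q_t\phi(x)\ge Q_t(\chi_Rp_\delta)(x-k)$.
\end{proof}

We call a solution $v$ on $[0,\infty)\times\R$ \emph{front-like} if $\liminf_{x\to-\infty}v_1(0,x)>0$. Then $v(0,\cdot)\ge p_\delta$ near $-\infty$ for some $\delta$. For $\varepsilon=\varepsilon_0:=\frac12\min u_1^*$, the conclusion of Lemma \ref{local} implies $Q_t\phi(x)\ge p_1(x)$. So each front-like $v$ admits $t_1>0$ such that
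\begin{equation}\label{start}
\text{for every } t_2\ge t_1,\quad v\ge p_1 \text{ on } [t_1,t_2]\times(-\infty,y] \text{ for some } y\in\R.
\end{equation}

\section{The spreading speed and traveling waves}

In this section we define a speed $c^*$ from the Cauchy problem and show that waves exist exactly for $c\ge c^*$.

Following \cite{YZ}, we call $V(x-ct,x)$ an \emph{$L$-periodic traveling wave} if $V(\xi,x)$ is $L$-periodic in $x$, $V(\cdot+a,\cdot)\in\mathcal C_\beta$ for all $a\in\R$, and $V(x-ct,x)$ is a solution for $t\ge0$. It \emph{connects $\beta$ to $0$} if $V(\xi,x)\to\beta(x)$ as $\xi\to-\infty$ and $V(\xi,x)\to0$ as $\xi\to+\infty$, uniformly in $x$.

\begin{definition}
A solution $v$ advances at speed $c$ if $v\ge p_\delta$ on $\{t\ge t_0,\ x\le ct+r\}$ for some $\delta\in(0,1]$, $t_0\ge0$ and $r\in\R$. We set
$$c^*=\sup\{c:\ \text{every front-like solution advances at speed } c\}.$$
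\end{definition}

\begin{lemma}\label{speed}
The number $c^*$ is finite. If $c<c^*$ and $v$ is front-like, then $\sup_{x\le ct}|v(t,x)-\beta(x)|\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Since $\partial_tv_1\le L_1v_1+b_1v_1$, a solution with $v_1(0,x)\le e^{-x}$ satisfies $v_1\le e^{\gamma t-x}$, where $\gamma=\max(d_1+g_1+b_1)$. Hence $c^*\le\gamma$.

Next take $t_1$ and $R$ from Lemma \ref{local} with $\delta=1$, $\varepsilon=\varepsilon_0$ and $t_2=2t_1$. Every $t\ge t_1$ is a sum of $\lfloor t/t_1\rfloor$ numbers in $[t_1,2t_1]$. So $\phi\ge p_1$ on $(-\infty,y]$ implies $Q_t\phi\ge p_1$ on $(-\infty,y-Rt/t_1]$ for $t\ge t_1$. With \eqref{start}, this gives $c^*\ge-R/t_1$.

Finally, let $c<c^*$, and let $v$ be front-like. Then $v$ advances at some speed $c'>c$. For any $\varepsilon>0$, Lemma \ref{local} provides new constants $t_1,R$ with $|v(t+t_1,x)-\beta(x)|\le\varepsilon$ for $t\ge t_0$ and $x\le c't+r-R$. For large $t$ this range includes all $x\le c(t+t_1)$.
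\end{proof}

Now fix $c\in\R$. We say that $w:\R^2\to\R^2$ is \emph{$c$-monotone} if
\begin{equation}\label{mono}
w(t+\tau,x+k)\ge w(t,x)\quad\text{whenever } \tau\in\R,\ k\in L\Z,\ k\le c\tau.
\end{equation}
This property passes to translates and limits. Taking $\tau=0$ shows that $w(t,x+k)$ is nonincreasing in $k$.

\begin{lemma}\label{limits}
Let $w$ be $c$-monotone and a solution in $\{x<ct+r\}$, where $-\infty<r\le\infty$. Then there is $w^-\in\{0,E,\beta\}$ such that $w\le w^-$ and $w(t,x)-w^-(x)\to0$ uniformly as $x-ct\to-\infty$. If $r=\infty$, there is also $w^+\in\{0,E,\beta\}$ such that $w\ge w^+$ and $w(t,x)-w^+(x)\to0$ uniformly as $x-ct\to+\infty$.
\end{lemma}
\begin{proof}
As $k\to-\infty$, $w(t,x+k)$ increases to a limit $w^-$. By (P2), the convergence is locally uniform and $w^-$ is a solution on $\R^2$. It is $L$-periodic in $x$ and $c$-monotone. Since every $\tau\in\R$ admits some $k\le c\tau$, it does not depend on $t$. Thus $w^-\in\{0,E,\beta\}$, and $w(0,x)-w^-(x)\to0$ as $x\to-\infty$. Uniformity follows from \eqref{mono}, which gives
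$$w(0,x-k)\le w(t,x)\le w(0,x-k-L)\quad\text{if } k\le ct<k+L.$$
The proof for $w^+$ is the same.
\end{proof}

Let $w^{\delta,s}$ be the solution on $D_s=\{t\ge s,\ x\le ct\}$ that equals $p_\delta$ on the parabolic boundary. By comparison, $w^{\delta,s}\ge p_\delta$, and $w^{\delta,s}$ is the smallest such solution:
\begin{equation}\label{min}
\text{a solution with } v\ge p_\delta \text{ on } D_s\cap\{t\le t'\} \text{ satisfies } v\ge w^{\delta,s} \text{ there.}
\end{equation}
If $k\le c\tau$ and $s'\le s+\tau$, the translate $w^{\delta,s'}(t+\tau,x+k)$ is defined on $D_s$. So \eqref{min} yields
\begin{equation}\label{transl}
w^{\delta,s'}(t+\tau,x+k)\ge w^{\delta,s}(t,x)\quad\text{on } D_s.
\end{equation}
With $\tau=k=0$, this shows that $w^{\delta,s}$ increases as $s$ decreases. Define
$$w^\delta=\lim_{s\to-\infty}w^{\delta,s}\ \text{ on } \{x\le ct\},\qquad w^\delta=p_\delta\ \text{ on } \{x>ct\}.$$
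By (P2), $w^\delta$ is a solution in $\{x<ct\}$, and the family $\{w^\delta\}$ is uniformly equicontinuous on $\R^2$. Each $w^\delta$ is $c$-monotone: \eqref{mono} follows from \eqref{transl} when $x\le ct$, and from $w^\delta\ge p_\delta$ when $x>ct$. Since $w^\delta\ge p_\delta$, Lemma \ref{limits} gives $(w^\delta)^-=\beta$.

The next lemma is the main step.

\begin{lemma}\label{key}
If $c\ge c^*$, then $\lim_{\delta\to0}w_1^\delta(0,y)=0$ for every $y<0$.
\end{lemma}
\begin{proof}
Suppose that $\limsup_{\delta\to0}w_1^\delta(0,y)>\eta>0$, and put $R=|y|+|c|+L+1$. There is $\kappa>0$ such that every solution $v$ on $[0,\infty)\times\R$ satisfies
\begin{equation}\label{pos}
t\ge1,\quad v_1(t,x')\ge\eta,\quad |x-x'|\le R\quad\Longrightarrow\quad v_1(t+1,x)\ge\kappa.
\end{equation}
Otherwise, by (P2), translates of counterexamples would converge to a solution on $(-1,\infty)\times\R$ whose first component is positive somewhere at time $0$ and vanishes somewhere at time $1$. This contradicts the strong maximum principle.

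As $\kappa$ does not depend on $\delta$, we can fix $\delta$ with $\delta\psi\le\kappa$ and $w_1^\delta(0,y)>\eta$. Then we fix $T\ge1$ with $w_1^{\delta,-T}(0,y)\ge\eta$. Let $v$ be any front-like solution.

\smallskip
\noindent{\it Claim.} Let $t_0\ge T$ and $r\in\R$. If $v\ge p_\delta$ on $\{t_0-T\le t\le t_0,\ x\le ct+r\}$, then $v(t_0+1,x)\ge p_\delta(x)$ for all $x\le c(t_0+1)+r+1$.
\smallskip

Indeed, for each $k\le ct_0+r$, the solution $v(t+t_0,x+k)$ lies above $p_\delta$ on $D_{-T}\cap\{t\le0\}$. So \eqref{min} gives $v_1(t_0,y+k)\ge\eta$. Every $x\le c(t_0+1)+r+1$ is within distance $R$ of one of these points $y+k$. By \eqref{pos}, $v_1(t_0+1,x)\ge\kappa\ge\delta\psi(x)$, which proves the claim.

Put $c'=c+1/(T+1)$. By \eqref{start}, there are $t_1>0$ and $r_0\in\R$ such that
\begin{equation}\label{adv}
v(t,x)\ge p_\delta(x)\quad\text{for all } x\le c't+r_0
\end{equation}
when $t_1\le t\le t_1+T+1$. If \eqref{adv} holds for $t_0-T\le t\le t_0$, then the claim with $r=r_0+(t_0-T)/(T+1)$ gives \eqref{adv} at $t=t_0+1$. By induction over intervals of length one, \eqref{adv} holds for all $t\ge t_1$. Thus every front-like solution advances at speed $c'>c\ge c^*$, a contradiction.
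\end{proof}

To prevent the waves from ending at $E$, we need the fourth hypothesis of \cite{YZ}:
\begin{enumerate}
\item[(H4)] $c_{1+}^*+c_{2-}^*>0$, where $c_{1+}^*$ is the rightward spreading speed of \eqref{log} with $i=1$, and $c_{2-}^*$ is the leftward spreading speed of \eqref{log} with $i=2$.
\end{enumerate}
These two numbers enter only through the following part of their defining property \cite{W02,LZ}. If $0\le u\le u_i^*$ solves \eqref{log}, then, as $t\to\infty$,
\begin{align}
i=1,\quad \liminf_{x\to-\infty}u(0,x)>0,\quad \sigma<c_{1+}^*\ &\Longrightarrow\ u(t,\sigma t)-u_1^*(\sigma t)\to0,\label{s1}\\
i=2,\quad \liminf_{x\to+\infty}u(0,x)>0,\quad \sigma>-c_{2-}^*\ &\Longrightarrow\ u(t,\sigma t)-u_2^*(\sigma t)\to0.\label{s2}
\end{align}

\begin{theorem}\label{waves}
Let (H1)--(H4) hold. For every $c\ge c^*$, system \eqref{S} has an $L$-periodic traveling wave $V(x-ct,x)$ connecting $\beta$ to $0$, with $V(\xi,x)$ continuous and nonincreasing in $\xi$. For $c<c^*$, no $L$-periodic traveling wave connects $\beta$ to $0$.
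\end{theorem}
\begin{proof}
A wave with speed $c$ connecting $\beta$ to $0$ is a front-like solution, and it tends to $0$ along $x=\sigma t$ for every $\sigma>c$. By Lemma \ref{speed}, this forces $c\ge c^*$. Now let $c\ge c^*$.

\smallskip
\noindent{\it Step 1. Passing to the limit.} For $i=1,2$, let $k_i^\delta$ be the largest $k\in L\Z$ with $w_i^\delta(0,k)\ge u_i^*(0)/2$. It exists and is negative, since $(w^\delta)^-=\beta$ and $w^\delta(0,k)=p_\delta(0)$ for $k\ge0$. By Lemma \ref{key} and monotonicity in $k$, we have $k_1^\delta\to-\infty$ as $\delta\to0$. By equicontinuity, along some sequence $\delta\to0$,
$$w^\delta(t,x+k_1^\delta)\to v(t,x),\qquad w^\delta(t,x+k_2^\delta)\to z(t,x),\qquad -k_2^\delta\to r\in(0,\infty],$$
the first two limits being locally uniform on $\R^2$. Both $v$ and $z$ are continuous and $c$-monotone, and
\begin{equation}\label{norm}
v_1(0,0)\ge\tfrac12u_1^*(0)\ge v_1(0,L),\qquad z_2(0,0)\ge\tfrac12u_2^*(0)\ge z_2(0,L).
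\end{equation}
The function $v$ is a solution on $\R^2$. The function $z$ is a solution in $\{x<ct+r\}$ and vanishes elsewhere. By Lemma \ref{limits} and \eqref{norm}, $v^-=\beta$ and $v^+\in\{0,E\}$.

\smallskip
\noindent{\it Step 2. We have $v^+=0$.} Suppose that $v^+=E$. Then $v_2\equiv u_2^*$, so $v_1$ solves \eqref{log} with $i=1$. It tends to $0$ along $x=\sigma t$ for every $\sigma>c$, and \eqref{s1} gives $c\ge c_{1+}^*$.

Since $v_2\equiv u_2^*$, for each $k$ we eventually have $w_2^\delta(0,k_1^\delta+k)\ge u_2^*(0)/2$, and hence $k_2^\delta\ge k_1^\delta+k$. Therefore $z(t,x)\le v(t,x+k)$ for all $k$. Letting $k\to\infty$ gives $z_1\equiv0$. By \eqref{norm} and Lemma \ref{limits}, $z^-=E$, and $z^+=0$ if $r=\infty$. So $z(0,x)\to0$ as $x\to+\infty$, whether or not $r$ is finite.

Write $Q_t[z(0,\cdot)]=(0,u_2^*-u)$. Then $u$ solves \eqref{log} with $i=2$, and $\liminf_{x\to+\infty}u(0,x)>0$. Moreover, $z(t,\cdot)\le Q_t[z(0,\cdot)]$ for $t\ge0$. This is an equality if $r=\infty$. If $r<\infty$, it follows by comparison in $\{t\ge0,\ x\le ct+r\}$, because $z=0$ for $x\ge ct+r$. Thus $0\le u\le u_2^*-z_2$. As $z^-=E$, we get $u(t,\sigma t)\to0$ for every $\sigma<c$, and \eqref{s2} gives $c\le-c_{2-}^*$. Hence $c_{1+}^*+c_{2-}^*\le0$, contrary to (H4).

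\smallskip
\noindent{\it Step 3. The profile.} If $c\ne0$, set
$$V(\xi,x)=v\big((x-\xi)/c,\,x\big).$$
Using \eqref{mono} with $(\tau,k)=\pm(L/c,L)$ shows that $V$ is $L$-periodic in $x$. Using it with $k=0$ shows that $V$ is nonincreasing in $\xi$. If $c=0$, then \eqref{mono} shows that $v=v(x)$ does not depend on $t$, and we set
$$V(\xi,x)=(1-\theta)v(x+k)+\theta v(x+k+L),\qquad \xi-x=k+\theta L,\quad 0\le\theta<1.$$
This is again $L$-periodic in $x$ and nonincreasing in $\xi$. In both cases $V$ is continuous, $0\le V(\xi,x)\le\beta(x)$, and $V(x-ct,x)=v(t,x)$. Since $v^-=\beta$ and $v^+=0$, the wave connects $\beta$ to $0$.
\end{proof}

The wave with minimal speed now bounds the spreading from above.

\begin{theorem}\label{spread}
Let (H1)--(H4) hold, and let $\phi\in\mathcal C_\beta$.
\begin{enumerate}
\item[(i)] If $\phi\le\omega\ll\beta$ for some $L$-periodic $\omega\in\mathcal C_\beta$, and $\phi(x)=0$ for $x\ge H$, then $\lim_{t\to\infty}\sup_{x\ge ct}|Q_t\phi(x)|=0$ for every $c>c^*$.
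\item[(ii)] If $\liminf_{x\to-\infty}\phi_1(x)>0$, then $\lim_{t\to\infty}\sup_{x\le ct}|Q_t\phi(x)-\beta(x)|=0$ for every $c<c^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (ii) is contained in Lemma \ref{speed}. For (i), let $V$ be a wave with speed $c^*$ connecting $\beta$ to $0$. For large $k$ we have $V(x-k,x)\ge\omega(x)$ for all $x\le H$. By comparison, $0\le Q_t\phi(x)\le V(x-k-c^*t,x)$. The right-hand side tends to $0$ uniformly for $x\ge ct$.
\end{proof}

\begin{remark}
Theorem 3.2 of \cite{YZ} also assumes
$$\text{\rm(H5)}\qquad \limsup_{\mu\to0^+}\lambda_2(\mu)/\mu\le c_{1+}^*,$$
where $\lambda_2(\mu)=\lambda(d_2,\,g_2+2\mu d_2,\,d_2\mu^2+g_2\mu+b_2-a_{22}u_2^*)$. This does not follow from (H1)--(H4). Take $d_i=b_i=a_{ii}=1$, $a_{12}=1/2$, $a_{21}=2$, $g_1=0$ and $g_2=3$. Then (H1) and (H2) are clear. For a positive periodic steady state of \eqref{LV}, evaluating the equations at extreme points gives in turn $u_2\le1$, $u_1\ge1/2$ and $u_2\le0$, so (H3) holds. Since $c_{1+}^*=2$ and $c_{2-}^*=-1$, (H4) holds. But $\lambda_2(\mu)=\mu^2+3\mu$, so (H5) fails.
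\end{remark}

\section{Appendix}

The theorems of \cite{YZ} are stated for a speed $\overline c_+$ defined by a recursion. Here we verify that $\overline c_+=c^*$.

Written for functions on the line, the definition is as follows. Fix an $L$-periodic $\omega$ with $0\ll\omega\ll\beta$. Take a family $\phi^s\in\mathcal C_\beta$, $s\in\R$, which is nonincreasing in $s$ and satisfies $\phi^{s+L}(x)=\phi^s(x+L)$, $\phi^s(x)=0$ for $s+x\ge L$, and $\phi^s(x)-\omega(x)\to0$ as $s+x\to-\infty$. For $c\in\R$, set
$$a_0^s=\phi^s,\qquad a_{n+1}^s=\max\{\phi^s,\,Q_1a_n^{s+c}\},\qquad a(c,+\infty)=\lim_{s\to\infty}\lim_{n\to\infty}a_n^s.$$
Both limits are monotone. The slowest and fastest speeds of \cite{YZ} are
$$c_+^*=\sup\{c:a(c,+\infty)=\beta\},\qquad \overline c_+=\sup\{c:a(c,+\infty)\ne0\}.$$

\begin{proposition}
Let (H1)--(H4) hold. Then $c_+^*=\overline c_+=c^*$.
\end{proposition}
\begin{proof}
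Let $c<c^*$, and choose $k_n\in L\Z\cap[s+nc,\,s+nc+L)$. By induction, $a_n^s(x)\ge Q_n\phi^{s+nc}(x)\ge Q_n\phi^0(x+k_n)$. The last term tends to $\beta(x)$ by Theorem \ref{spread}(ii). Hence $a(c,+\infty)=\beta$.

Let $c>c^*$, and choose $c'\in(c^*,c)$ with $c'\ne0$. For the profile $V$ with speed $c'$ built in Step 3, the function $V(x+s-c't,x)=v(t-s/c',x)$ is a solution for every $s\in\R$. After a translation in $\xi$, we may assume that $V(\xi,\cdot)\ge\omega$ for $\xi\le L$, so that $\phi^s(x)\le V(x+s,x)$. If $a_n^s(x)\le V(x+s,x)$ for all $s$ and $x$, then
$$Q_1a_n^{s+c}(x)\le V(x+s+c-c',x)\le V(x+s,x).$$
So this bound holds for all $n$, and $a(c,+\infty)=0$.
\end{proof}

Theorems \ref{waves} and \ref{spread} therefore contain Theorems 3.1 and 3.2 of \cite{YZ}.

\end{document}
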